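\documentclass[aps,pra,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\nabla\!\cdot\!}

\begin{document}

\title{Nonlinear Faraday instability of trapped binary non-miscible
Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the full coupled Gross-Pitaevskii equations of a trapped
non-miscible condensate have a Faraday instability in the Thomas-Fermi limit.
A small seed grows in both components at one explicit rate, up to an amplitude
that depends neither on the seed nor on the number of atoms. While the wave
has amplitude $A$, all departures from the linear wave and from the
self-similar motion of the bulk are of order $A^{3/2}$, even if the interface
carries a vortex sheet. For nearly equal intra-component scattering lengths
the result holds in a radially modulated three-dimensional trap, for
symbiotic and segregated states alike. For arbitrary unequal scattering
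lengths it holds for the symbiotic state in cigar, pancake and spherical
geometries. Simultaneous emergence is therefore general, whereas equal periods
are not: in a cigar their ratio at the interface is $(a_1/a_2)^{1/4}$.
Finally, we show that the time a resonant modulation needs to mix the
components diverges with the number of atoms.
\end{abstract}

\maketitle

\section{Introduction}

A layer of liquid that is shaken vertically develops a pattern which repeats
only on every second cycle of the drive. Faraday described the effect in 1831
\cite{Faraday}, and Benjamin and Ursell traced it to a Mathieu equation for
each surface mode \cite{BU}. The same reasoning underlies the prediction of
Faraday waves in Bose-Einstein condensates (BECs) \cite{Staliunas,Kagan} and
the theory of their observation in cigar-shaped clouds
\cite{Engels,NCK,Smits}. A recent review is Ref.~\cite{Review}.

For mixtures, the literature includes a stability analysis of two-component
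cigars \cite{Bhatt}, the observation \cite{Cominotti} and simulation
\cite{Wang} of density and spin waves, and star-shaped patterns on the
interface of a phase-separated pancake \cite{Maity,Huang}. Our starting point
is the work of Bala\v{z} and Nicolin \cite{BN}. Their simulations of the
coupled Gross-Pitaevskii equations (GPEs) showed waves that start together in
two non-miscible components, have nearly the same period, and leave the bulk
almost undisturbed. They estimated the period variationally, and they saw the
components mix under resonant driving. In these studies the analytical theory
of the instability is linear, and its link with the GPEs rests on simulation.
For a non-miscible mixture the link is delicate, because a wave generally
makes the components slip past each other, and slip is prone to the
Kelvin-Helmholtz instability.

Our tools have a separate history. The modulated energy \cite{Brenier} has
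been used to derive smooth hydrodynamic flows from coupled GPEs on fixed time
intervals \cite{LinZhang,LeeLin}. Grenier proved nonlinear instabilities by
making the error of an approximate solution grow faster than the energy
estimate can amplify it \cite{Grenier}, and Kato introduced a thin corrector
layer into energy estimates \cite{Kato}. Nonlinear parametric instability is
known for the zero solution of a semilinear wave equation \cite{PT}. We know
of no corresponding result for a trapped non-miscible condensate.

In this paper we turn the central numerical finding of Ref.~\cite{BN} into a
theorem about the nonlinear GPEs, and extend it to unequal scattering lengths
and other geometries. The proof rests on a comparison of two numbers. An exact
energy balance limits the growth rate of any disturbance to about $4/\pi$ times
the Faraday rate. The error of a linear wave, with its vortex sheet suitably
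smoothed, is forced at $3/2$ times that rate. Since $4/\pi<3/2$, the error
stays below the wave until the latter reaches a finite amplitude.

Section~\ref{sec:stat} describes the initial states. Section~\ref{sec:mod}
contains the nonlinear estimate and the linear waves to which it applies. The
main result is stated and discussed in Sec.~\ref{sec:res}, and
Sec.~\ref{sec:con} concludes.

\section{Stationary states}
\label{sec:stat}

With $\hbar$ and the atomic mass set to one, the GPEs in $d\le3$ dimensions
are
\begin{equation}
i\partial_t\psi_j=-\tfrac12\nabla^2\psi_j
+\tfrac12\sum_\alpha\Omega_\alpha^2(t)r_\alpha^2\psi_j
+G(t)\sum_{j'}U_{jj'}|\psi_{j'}|^2\psi_j ,\qquad \int|\psi_j|^2=N_j .
\end{equation}
The couplings $U_{11},U_{22},U_{12}$ are proportional to the scattering
lengths $a_1,a_2,\tilde a$. We take $a_1\ge a_2>0$ and
$\tilde a>\sqrt{a_1a_2}$. For $d=3$ we have $G=1$. For $d=1$ and $d=2$ these
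are the usual reduced equations for a cigar and a pancake, and $G$ describes
the modulation of the tight confinement. The defocusing cubic equation is
globally well posed in such traps \cite{Carles}, and the same argument applies
to the system. We compute with smooth decaying solutions; the estimates extend
to finite-energy data by approximation.

Let $\Omega_{\alpha0}=\eta_\alpha\Omega_0$ be the unmodulated frequencies, and
measure time in units of $1/\Omega_0$. Let $\mu$ be the Thomas-Fermi (TF)
chemical potential of component 1, and put
$R_\alpha=\sqrt{2\mu}/\Omega_{\alpha0}$. The TF limit is
$h\equiv\Omega_0/2\mu\to0$, which means large $N_j$ at fixed $N_1/N_2$. We
remove the motion of the bulk by the scaling transformation of
Refs.~\cite{CD,KSS},
\begin{equation}
\psi_j=\Big(\frac{2\mu}{U_{22}\prod_\alpha b_\alpha}\Big)^{1/2}
\exp\Big(i\Omega_0\sum_\alpha\frac{\dot b_\alpha r_\alpha^2}{2b_\alpha}\Big)
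\phi_j(x,t),\qquad x_\alpha=\frac{r_\alpha}{b_\alpha R_\alpha},
\end{equation}
\begin{equation}
\ddot b_\alpha+\Omega_\alpha^2b_\alpha=\frac{\eta_\alpha^2p}{b_\alpha},\qquad
p=\frac{G}{\prod_\alpha b_\alpha},\qquad
m_\alpha=\frac{\eta_\alpha^2}{b_\alpha^2}.
\label{eq:b}
\end{equation}
With $n_j=|\phi_j|^2$, $n=n_1+n_2$ and $V=|x|^2/2$, this gives exactly
\begin{equation}
ih\partial_t\phi_j=-\frac{h^2}{2}\sum_\alpha m_\alpha\partial_\alpha^2\phi_j
+p\Big(V+\frac{\partial F}{\partial n_j}\Big)\phi_j,\qquad
F=\sum_{jj'}\frac{U_{jj'}}{2U_{22}}n_jn_{j'} .
\label{eq:gp}
\end{equation}

We write $F=w^2/2+W$, where $w=w_1+w_2$, $w_j=\sqrt{g_j}\,n_j$ and $g_2=1$.
Two choices of $g_1$ are useful. In both, $\kappa=\tilde a/a_2-\sqrt{g_1}>0$.
\begin{itemize}
\item Case U (unequal scattering lengths): $g_1=a_1/a_2>1$ is fixed, and
$W=\kappa n_1n_2$.
\item Case E (nearly equal ones): $g_1=1$ and
$W=\kappa n_1n_2+\Delta n_1^2/2$, where $\Delta=a_1/a_2-1$ is small.
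\end{itemize}
The TF profile and the region available to component $j$ are
\begin{equation}
w^0=\max(0,q_1^0,q_2^0),\qquad q_j^0=\frac{X_j^2-|x|^2}{2\sqrt{g_j}},\qquad
D_j=\{x:\ q_j^0=w^0\},
\end{equation}
with $X_1=1$. In case U we have $X_2^2=x_0^2+(1-x_0^2)/\sqrt{g_1}$, where $x_0$
is fixed by $N_1/N_2$. Then $D_2$ is the core $|x|\le x_0$ and $D_1$ is the
shell $x_0\le|x|\le1$. This is the symbiotic pair. In case E we have $X_2=1$
and both $D_j$ are the unit ball, which the components may share out in any
way. The symbiotic and segregated states of Ref.~\cite{BN} are two such
arrangements. In both cases
\begin{equation}
w^0-q_j^0\ge c\,{\rm dist}(x,D_j)\quad\text{for some }c>0.
\label{eq:dist}
\end{equation}

The only property of a state that we need is its excess energy
\begin{equation}
Q_0=\frac{h^2}{2}\sum_{j,\alpha}m_\alpha\int|\partial_\alpha\phi_j|^2
+p\int\Big[\tfrac12(w-w^0)^2+\sum_j(w^0-q_j^0)w_j+W\Big].
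\label{eq:Q0}
\end{equation}
Every term is non-negative. In the static trap, $Q_0$ is the Gross-Pitaevskii
energy minus a constant. To estimate it, take the square roots of the TF
densities, with any fixed smooth interface in case E. Cut them off linearly
within a distance $h$ of the interface and of the edge, and renormalize. The
interface costs $O(h)$, the edge costs $O(h^2\ln h^{-1})$, and the overlap
vanishes. Hence
\begin{equation}
Q_0=O(h)\quad\text{(case U)},\qquad Q_0=O(h+\Delta)\quad\text{(case E)}.
\label{eq:small}
\end{equation}
The same bounds hold for the ground state, and for every state obtained from
these trial states by imaginary-time propagation, since that lowers the
energy.

\section{Modulated-energy treatment}
\label{sec:mod}

In this section we measure the distance between a solution of
Eq.~(\ref{eq:gp}) and a trial flow. We show that it stays small when the trial
flow is a linear wave that grows fast enough, and we then construct such waves
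in the two cases.

\subsection{Energy balance}

Take any trial fields $v(x,t)$ and $q_j(x,t)$. Put $M={\rm diag}(m_\alpha)$,
$u=Mv$, $\bar w=\max(0,q_1,q_2)$ and ${\cal D}=h\nabla-iv$, and define
\begin{equation}
Q=\sum_\alpha K_\alpha+p\int e,\qquad
K_\alpha=\frac{m_\alpha}{2}\sum_j\int|{\cal D}_\alpha\phi_j|^2,\qquad
e=\tfrac12(w-\bar w)^2+\sum_j(\bar w-q_j)w_j+W .
\end{equation}
Let $I_j={\rm Im}(\phi_j^*{\cal D}\phi_j)$, $J=nv+I_1+I_2$ and
$T_{\alpha\beta}=\sum_j{\rm Re}[({\cal D}_\alpha\phi_j)^*{\cal D}_\beta\phi_j]$.
With repeated axis indices summed, the GPEs give
\begin{align}
\partial_tn_j&=-\dv(n_ju+MI_j),\label{eq:cont}\\
\partial_tJ_\beta&=-m_\alpha\partial_\alpha
(T_{\alpha\beta}+v_\alpha J_\beta+v_\beta J_\alpha-nv_\alpha v_\beta)
+\tfrac{h^2}{4}m_\alpha\partial_\beta\partial_\alpha^2n
-p(n\partial_\beta V+\partial_\beta F).
\end{align}
Expanding the squares, we have $Q=E+Y_1+pY_2$. Here $E$ is the Hamiltonian of
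Eq.~(\ref{eq:gp}), and
\[
Y_1=\int(\tfrac12nu\cdot v-u\cdot J),\qquad
Y_2=\int\Big[\tfrac12\bar w^2-Vn-\sum_jq_jw_j\Big].
\]
The explicit dependence of $Q$ on $m_\alpha$ and $p$, at fixed $v$,
contributes $\sum_\alpha(\dot m_\alpha/m_\alpha)K_\alpha+\dot p\int e$ to
$\dot Q$. With these coefficients frozen, $E$ is conserved, and integration by
parts yields
\begin{align*}
\dot Y_1={}&-\sum_j\int[\partial_tv+(u\cdot\nabla)v]\cdot MI_j
-\int m_\alpha(\partial_\alpha u_\beta)T_{\alpha\beta}
-\tfrac{h^2}{4}\int\nabla(\dv u)\cdot M\nabla n
+p\int(nu\cdot\nabla V-F\,\dv u),\\
\dot Y_2={}&-\sum_j\int\nabla(V+\sqrt{g_j}q_j)\cdot MI_j-\int nu\cdot\nabla V
+\int\Big(\sum_jq_jw_j-\tfrac12\bar w^2\Big)\dv u
-\int\Big(\sum_jw_j{\cal R}_j-\bar w\bar{\cal R}\Big).
\end{align*}
The residuals of the continuity and Euler equations are
\begin{equation}
{\cal R}_j=\partial_tq_j+\dv(q_ju),\quad
\bar{\cal R}=\partial_t\bar w+\dv(\bar wu),\quad
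f_j=\partial_tv+(u\cdot\nabla)v+p\nabla(V+\sqrt{g_j}q_j).
\end{equation}
Since $e=F-\sum_jq_jw_j+\bar w^2/2$, the sum of these contributions is
\begin{align}
\dot Q={}&\sum_\alpha\frac{\dot m_\alpha}{m_\alpha}K_\alpha+\dot p\int e
-\int m_\alpha(\partial_\alpha u_\beta)T_{\alpha\beta}-p\int e\,\dv u
-\frac{h^2}{4}\int\nabla(\dv u)\cdot M\nabla n\nonumber\\
&-\sum_j\int f_j\cdot MI_j-p\int\bar{\cal R}(w-\bar w)
-p\sum_j\int w_j({\cal R}_j-\bar{\cal R}).
\label{eq:balance}
\end{align}
The first two terms are at most $2\Gamma(t)Q$, where
\begin{equation}
2\Gamma(t)=\max\{\dot m_1/m_1,\dots,\dot m_d/m_d,\ \dot p/p\}.
\end{equation}
For $v=0$ and $q_j=q_j^0$ all other terms vanish. Therefore, for any drive,
\begin{equation}
Q_0(t)\le Q_0(0)\exp\Big(2\int_0^t\Gamma\Big).
\label{eq:limit}
\end{equation}

\subsection{Nonlinear growth of a wave}
\label{sec:nl}

Let $m_\alpha$ and $p$ now be smooth and periodic, and let $\bar\Gamma$ be the
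time average of $\Gamma$. By a linear wave we mean two smooth phases
$s_j(x,t)$, supported in a fixed ball, with $\dot s_j(x,0)=0$ and
\begin{equation}
\partial_t\tilde q_j+\dv(q_j^0u_j)=0\ \text{ in }D_j,\qquad
u_j=M\nabla s_j,\qquad \tilde q_j=-\frac{\dot s_j}{p\sqrt{g_j}} .
\label{eq:lin}
\end{equation}
In case E we require $s_1=s_2$. In case U we require continuity of the normal
velocity and of the pressure,
\begin{equation}
x\cdot u_1=x\cdot u_2,\qquad \dv u_1=\dv u_2\qquad\text{at }|x|=x_0 .
\label{eq:bc}
\end{equation}
The tangential velocity may jump. We assume that $s_j,\dot s_j,\ddot s_j$ and
their first three spatial derivatives are $O(A)$, where
\begin{equation}
A(t)=ae^{\gamma t},\qquad 3\gamma>2\bar\Gamma .
\label{eq:cond}
\end{equation}
The wave is seeded by a phase imprint,
$\phi_j(x,0)=e^{is_j(x,0)/h}\phi_j^0(x)$. The state $\phi_j^0$ is arbitrary,
provided that its excess energy ${\cal E}$ satisfies
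\begin{equation}
{\cal E}+h^2\le a^3 .
\label{eq:seed}
\end{equation}
We show that $Q\le CA^3$ as long as $A$ is below a fixed value $A_*$. Constants
may depend on the trap, the drive, the shape of the wave, $g_1$ and $x_0$. They
do not depend on $h$, $a$, $t$, $\kappa$, $\Delta$ or $\phi_j^0$.

\emph{Trial fields.} Let $\delta$ be a small number, to be fixed at the end;
until then the constants are independent of it. Put $\lambda=A/\delta$, and
restrict $A$ so that $\lambda$ is small. Let $L$ be the layer of points within
$\lambda$ of $\partial D_1\cup\partial D_2$. We choose
\begin{equation}
q_j=q_j^0+\tilde q_j,\qquad
v=\nabla s_2+H\Big(\frac{|x|-x_0}{\lambda}\Big)\nabla(s_1-s_2).
\end{equation}
Here $H$ is a smooth step that equals 0 below $-1$ and 1 above $1$. In case E
the second term is absent. By Eq.~(\ref{eq:bc}), $x\cdot(u_1-u_2)=O(A\lambda)$
near the interface. This cancels the factor $1/\lambda$ from $H'$ in $\dv u$
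and in $\nabla(x\cdot u)$. Using also $\dot\lambda=\gamma\lambda$, we obtain
\begin{equation}
|u|+|\dv u|+|\nabla(x\cdot u)|+|\partial_tv|\le CA,\qquad
|\nabla u|+|\nabla(\dv u)|\le CA/\lambda=C\delta .
\label{eq:u}
\end{equation}

Since $\tilde q_j=O(\delta\lambda)$, for small $\delta$ the displaced
boundaries stay inside $L$. Thus $\bar w=q_j$ on $D_j\setminus L$, and
$\bar w=0$ outside $L\cup D_1\cup D_2$. By Eq.~(\ref{eq:dist}),
$\bar w-q_j\ge c\,{\rm dist}(x,D_j)-CA$ everywhere. Let ${\cal N}$ be the
integral of $n_j$ over the complement of $D_j\setminus L$, summed over $j$. The
part in $L$ is at most
$C\int_L(\bar w+|w-\bar w|)\le C(\lambda+\sqrt{\lambda Q})$. On the rest,
$\bar w-q_j\ge c\lambda/2$. Hence
\begin{equation}
{\cal N}\le C(\lambda+Q/\lambda).
\label{eq:N}
\end{equation}

\emph{Stress terms.} By Eq.~(\ref{eq:u}), the third and fourth terms of
Eq.~(\ref{eq:balance}) are at most $C\delta Q$. Because
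$h\nabla n=2\sum_j{\rm Re}(\phi_j^*{\cal D}\phi_j)$, the fifth is at most
$Ch\delta\sqrt Q\le\delta Q+Ch^2$.

\emph{Bulk residuals.} We have $f_j=\partial_t(v-\nabla s_j)+(u\cdot\nabla)v$.
This is $O(A^2)$ on $D_j\setminus L$ and $O(A)$ elsewhere. Likewise,
$\bar{\cal R}=\dv(\tilde q_ju)=O(A^2)$ on $D_j\setminus L$, it is $O(A)$ in
$L$, and it vanishes elsewhere. By the Cauchy-Schwarz inequality and
Eq.~(\ref{eq:N}), the sixth and seventh terms are at most
\begin{equation}
C\sqrt Q\,\big(A^4+A^2\lambda+A^2Q/\lambda\big)^{1/2}
\le\delta Q+CAQ+CA^3/\delta^2 .
\end{equation}

\emph{Interface residual.} The difference ${\cal R}_j-\bar{\cal R}$ vanishes on
$D_j\setminus L$, and we claim that everywhere
\begin{equation}
|{\cal R}_j-\bar{\cal R}|\le CA\,[{\rm dist}(x,D_j)+\lambda].
\label{eq:R}
\end{equation}
At a fixed distance from $D_j$ this holds because both residuals are $O(A)$.
Now consider a boundary sphere $\Sigma$ of $D_j$. Let $j'$ label the phase on
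its other side, with $q_{j'}={\cal R}_{j'}=0$ for the vacuum. Near $\Sigma$,
$\bar{\cal R}$ equals either ${\cal R}_j$ or ${\cal R}_{j'}$. With
$\Lambda=q_{j'}-q_j=\Lambda^0+\tilde\Lambda$,
\[
{\cal R}_{j'}-{\cal R}_j=(\partial_t\tilde\Lambda+u\cdot\nabla\Lambda^0)
+u\cdot\nabla\tilde\Lambda+\Lambda\,\dv u .
\]
On $\Sigma$ we have $x\cdot u=x\cdot u_j$, so Eq.~(\ref{eq:lin}) gives
$\partial_t\tilde q_j+u\cdot\nabla q_j^0=-q_j^0\dv u_j$. The right-hand side is
the same for both components at $|x|=x_0$, by Eq.~(\ref{eq:bc}), and it is zero
at $|x|=1$. The bracket therefore vanishes on $\Sigma$. Its gradient is $O(A)$
by Eq.~(\ref{eq:u}), since $\nabla\Lambda^0$ is a constant multiple of $x$. The
other two terms are $O(A^2+A\,{\rm dist}(x,\Sigma))$. This proves
Eq.~(\ref{eq:R}). The last term of Eq.~(\ref{eq:balance}) is then at most
$CAQ+CA\lambda{\cal N}\le CAQ+CA^3/\delta^2$.

\emph{Conclusion of the estimate.} Collecting the terms,
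\begin{equation}
\dot Q\le[2\Gamma(t)+C\delta+CA]\,Q+CA^3/\delta^2+Ch^2 .
\end{equation}
We fix $\delta$ so that $2\bar\Gamma+C\delta<3\gamma$, and then $A_*$ so that
$\lambda$ stays small. At $t=0$ we have $\tilde q_j=0$, and $v=\nabla s_j$ on
$D_j\setminus L$. Hence $Q(0)\le2{\cal E}+Ca^2{\cal N}(0)\le Ca^3$, where we
used Eq.~(\ref{eq:N}) with ${\cal E}$ in place of $Q$. The integrals of $A$ and
of $\Gamma-\bar\Gamma$ are bounded, and $h^2\le A^3$. Gronwall's inequality now
gives
\begin{equation}
Q(t)\le CA(t)^3\qquad\text{for }0\le t\le t_*=\gamma^{-1}\ln(A_*/a).
\label{eq:main}
\end{equation}

Let $\tilde w$ equal $\tilde q_j$ on $D_j$ and zero outside the cloud. The
function $\bar w-w^0-\tilde w$ is $O(A)$ and is supported in $L$, whose volume
is $O(A)$. So Eq.~(\ref{eq:main}) implies
\begin{equation}
\|w-w^0-\tilde w\|_{L^2}\le CA^{3/2},\qquad \kappa\int n_1n_2\le CA^3 .
\label{eq:total}
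\end{equation}
To resolve the two components, take a function $\chi(x)$ with bounded second
derivatives. By Eq.~(\ref{eq:cont}),
\[
\frac{d}{dt}\int\chi n_j=\int\nabla\chi\cdot(n_ju+MI_j).
\]
The term with $I_j$ is $O(A^{3/2})$, since $Q$ also controls $\int|x|^2n$.
Replacing $u$ by $u_j$ costs $CA{\cal N}=O(A^2)$. Replacing $n_j(t)$ by
$n_j(0)$ also costs $O(A^2)$, as one sees by applying the same identity to the
test function $u_j\cdot\nabla\chi$ with its time argument held fixed.
Integration in time gives
\begin{equation}
\int\chi\,[n_j(t)-n_j(0)]=\int n_j(0)\,\xi_j\cdot\nabla\chi+O(A^{3/2}),\qquad
\xi_j=\int_0^tu_j\,dt' .
\label{eq:each}
\end{equation}
Wherever component $j$ is initially alone, the displacement $\xi_j$ describes
the density wave $\tilde q_j/\sqrt{g_j}$.

\subsection{Symbiotic pair state}
\label{sec:sym}

It remains to find waves that satisfy Eq.~(\ref{eq:cond}). We use the following
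standard result on parametric resonance \cite{YS}. Consider a finite system
$\frac{d}{dt}({\cal M}\dot y)+{\cal K}y=0$, with scalar ${\cal M}>0$ and
symmetric ${\cal K}>0$. Let the coefficients be periodic, and to first order in
$\epsilon$ let them vary as $\sin(\omega t+\vartheta)$. Let $\nu$ be a simple
eigenfrequency at $\epsilon=0$. Suppose that no other pair of eigenfrequencies
adds up to $2\nu$, and that $3\nu$ is not an eigenfrequency. Let
$\tilde\epsilon\propto\epsilon$ be the relative modulation amplitude of the
product of ${\cal M}$ and the expectation value of ${\cal K}$ in this mode.
Inside the first tongue, the largest Floquet exponent is then
\begin{equation}
\gamma=\sqrt{\gamma_0^2-(\nu-\omega/2)^2}+O(\epsilon^2),\qquad
\gamma_0=\nu|\tilde\epsilon|/4 .
\label{eq:gamma}
\end{equation}
Its multiplier is simple and negative, so the response is subharmonic. The
phase of the decaying solution is locked to the drive. An initial excitation of
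the mode with a given phase therefore contains the growing solution for all but
one value of $\vartheta$, when $\epsilon$ is small.

We take $|\nu-\omega/2|$ to be a fixed fraction of $\gamma_0$, at most $1/10$,
so that $\gamma>0.994\gamma_0$ for small $\epsilon$. We also assume that no
multiple of $2\nu$ is a frequency of the linearized Eqs.~(\ref{eq:b}). The
implicit function theorem then gives a periodic solution
$b_\alpha=1+O(\epsilon)$.

Consider case U in an isotropic trap, so that $b_\alpha=b$,
$m_\alpha=m=b^{-2}$ and $p=Gb^{-d}$. For $d=1,2$ we modulate
$G=1+\epsilon\sin(\omega t+\vartheta)$. For $d=3$ we modulate the trap
frequency in the same way. Equations~(\ref{eq:lin}) and (\ref{eq:bc}) separate
exactly. With $s_j=a(\dot y/m)\sigma_j(x)$ and $y(0)=0$ they become
\begin{equation}
\frac{d}{dt}\Big(\frac{\dot y}{m}\Big)+\nu^2p\,y=0,\qquad
-\dv\Big(\frac{X_j^2-|x|^2}{2}\nabla\sigma_j\Big)=\nu^2\sigma_j ,
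\label{eq:hill}
\end{equation}
with $\partial_r\sigma$ and $\nabla^2\sigma$ continuous at $r\equiv|x|=x_0$.

The spatial problem is the one solved by Svidzinsky and Chui for a static
spherical trap \cite{SC}. Its solutions are the stationary points of
\[
\nu^2=\sum_j\int_{D_j}\rho_j|\nabla\sigma_j|^2\bigg/
\bigg[\sum_j\int_{D_j}\frac{\sigma_j^2}{g_j}
+\oint_{r=x_0}\frac{(\rho_2\sigma_2-\rho_1\sigma_1)^2}{(\rho_2-\rho_1)x_0}\bigg],
\qquad\rho_j=\frac{q_j^0}{\sqrt{g_j}} .
\]
The denominator is positive, because $\rho_2>\rho_1$ at the interface. Each
angular momentum $l$ therefore has an infinite discrete sequence of real
frequencies. For $d=1$, $l=0,1$ denotes the parity. The radial functions are
\begin{equation}
\sigma_2\propto r^l\,{}_2F_1\Big(c_+,c_-;l+\frac d2;\frac{r^2}{X_2^2}\Big),\quad
\sigma_1\propto r^l\,{}_2F_1(c_+,c_-;1;1-r^2),\quad
c_++c_-=l+\frac d2,\quad 2c_+c_-=l-\nu^2 ,
\end{equation}
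and the two matching conditions quantize $\nu$. These functions are smooth on
the closed domains $D_j$, so they have smooth extensions of compact support.
For $\nu>0$ neither can vanish identically. Otherwise the other would have zero
value and slope at $x_0$, and would vanish too.

The amplitude $\tilde\epsilon$ is that of $p/m=Gb^{2-d}$. Linearizing
Eq.~(\ref{eq:b}) gives
\begin{equation}
\tilde\epsilon=\epsilon\,\frac{\omega^2-4}{\omega^2-3}\quad(d=1),\qquad
\tilde\epsilon=\epsilon\quad(d=2),\qquad
\tilde\epsilon=\frac{2\epsilon}{5-\omega^2}\quad(d=3).
\label{eq:eps}
\end{equation}
Both $\dot m/m$ and $\dot p/p$ have zero mean, so $2\bar\Gamma$ is half the
mean of $|\frac{d}{dt}\ln(p/m)|$. To first order in $\epsilon$,
\begin{equation}
\bar\Gamma=\frac{|\tilde\epsilon|\,\omega}{2\pi}=\frac4\pi\,\gamma_0 .
\end{equation}
Since $4/\pi<0.994\times3/2$, condition (\ref{eq:cond}) holds for every mode
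with $\tilde\epsilon\ne0$.

\subsection{Segregated state}
\label{sec:seg}

We now treat case E, where the wave does not depend on how the components are
arranged. Take $d=3$, $\Omega_\rho=1+\epsilon\sin(\omega t+\vartheta)$ and a
constant $\Omega_z=\eta$. Let $(\rho,\zeta)$ be cylindrical coordinates on the
unit ball. Equation~(\ref{eq:lin}) reads
\begin{equation}
\frac{d}{dt}\Big(\frac{\dot s}{p}\Big)
+\Big(\frac{\cal A}{b_\rho^2}+\frac{\eta^2{\cal B}}{b_z^2}\Big)s=0,\qquad
{\cal A}=-\nabla_\perp\!\cdot(q^0\nabla_\perp),\qquad
{\cal B}=-\partial_\zeta(q^0\partial_\zeta).
\label{eq:AB}
\end{equation}
Polynomial solutions of TF hydrodynamics are well known
\cite{Stringari,Fliesser,Sinha}. What we need from them is a quantitative check
of Eq.~(\ref{eq:cond}).

The operators ${\cal A}$ and ${\cal B}$ are symmetric and non-negative on the
ball, and they do not raise the degree of a polynomial. They therefore preserve
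the space of axisymmetric polynomials of degree $k$ that are orthogonal to all
lower degrees. On this space Eq.~(\ref{eq:AB}) is a finite system, and we cut
off its solutions smoothly outside the ball. Each element is determined by its
leading part, a combination of the monomials $P_l=\rho^{2l}\zeta^{k-2l}$. On
leading parts,
\[
{\cal A}P_l=2l(l+1)P_l+2l^2P_{l-1},\qquad {\cal B}P_l=B_lP_l+C_lP_{l+1},
\]
where $B_l=(k-2l)(k-2l+1)/2$ and $C_l=(k-2l)(k-2l-1)/2$. So ${\cal A}$ has a
single normalized null vector $\sigma_0$, and its other eigenvalues are at least
4. The component along $\sigma_0$ is given by the left null vector
$P_l\mapsto(-1)^l/(l+1)$. In the state $\sigma_0$ we thus have
\begin{align*}
\langle{\cal B}\rangle&=B_0-C_0/2=k(k+3)/4,\\
\langle{\cal B}^2\rangle-\langle{\cal B}\rangle^2
&=C_0\big(\langle{\cal B}\rangle/2-B_1/2+C_1/3\big)
=k(k-1)(k+3)(k+4)/48\le\langle{\cal B}\rangle^2/3 .
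\end{align*}

Assume that $k\ge3$ and $S\equiv\eta^2k(k+3)/4\le0.9$. The lowest eigenvalue of
${\cal A}+\eta^2{\cal B}$ satisfies $\nu^2\le S$, and all others are at least 4.
Write its eigenvector as $\sigma_0+\sigma'$, with $\sigma'\perp\sigma_0$. On the
complement of $\sigma_0$, the operator
${\cal O}={\cal A}+\eta^2{\cal B}-\nu^2$ obeys
${\cal O}\ge(1-S/4){\cal A}\ge4-S$. The eigenvalue equation gives
${\cal O}\sigma'=-\tau$ and $\nu^2=S+\langle\tau,\sigma'\rangle$. Here $\tau$ is
the part of $\eta^2{\cal B}\sigma_0$ orthogonal to $\sigma_0$, so
$\|\tau\|^2\le S^2/3$. It follows that
\begin{equation}
(1-S/4)\langle\sigma',{\cal A}\sigma'\rangle\le S-\nu^2\le\theta S,\qquad
\theta=\frac{S}{3(4-S)} .
\label{eq:nu}
\end{equation}
The fraction $\Phi$ of $\nu^2$ that comes from $\eta^2{\cal B}$ therefore
satisfies
\begin{equation}
\Phi\ge1-\frac{4\theta}{(4-S)(1-\theta)}\ge0.861 .
\end{equation}

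To first order, Eq.~(\ref{eq:b}) gives oscillations of $b_\rho$ and $b_z$ with
amplitudes $\hat b$ and $\varrho\hat b$, where
\[
\hat b=-\frac{2\epsilon}{4-\omega^2+\varrho},\qquad
\varrho=\frac{2\eta^2}{\omega^2-3\eta^2}.
\]
Here $0<\varrho<1$, because $\nu^2\ge0.9S>4\eta^2$. The coefficients $m_\rho$,
$m_z$ and $p$ oscillate with relative amplitudes $-2\hat b$, $-2\varrho\hat b$
and $-(2+\varrho)\hat b$. The only other resonance to exclude is an
eigenfrequency equal to $3\nu$, which we assume does not occur. To first order
we obtain
\begin{equation}
\gamma_0=\frac{\omega|\hat b|}{8}\,[2\Phi(1-\varrho)+\varrho],\qquad
\bar\Gamma=\frac{\omega|\hat b|}{2\pi}\,(2-\varrho).
\label{eq:g3}
\end{equation}
The square bracket is at least $\Phi(2-\varrho)$. Hence, for small $\epsilon$,
$3\gamma/2\bar\Gamma\ge(3\pi/8)\times0.994\times0.861>1$, and condition
(\ref{eq:cond}) holds.

\section{Results and discussion}
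\label{sec:res}

The preceding section proves the following main result.

\emph{Choose a mode and a modulation as in Sec.~\ref{sec:sym} or
Sec.~\ref{sec:seg}, with the non-resonance conditions stated there, a
non-exceptional phase $\vartheta$, and a sufficiently small fixed $\epsilon$.
Then there are positive constants $A_*$, $c$ and $C$ with the following
property. Imprint the mode, with a small amplitude $a$, on any state that
satisfies ${\cal E}+h^2\le a^3$. The solution of the coupled GPEs then obeys
Eqs.~(\ref{eq:total}) and (\ref{eq:each}) up to the time
$t_*=\gamma^{-1}\ln(A_*/a)$, where $\gamma$ is given by Eq.~(\ref{eq:gamma}).
Both components carry a wave that grows at this one rate and oscillates at half
the driving frequency. Within a bounded time of $t_*$, its amplitude exceeds
$cA_*$.}

For the last statement, note that the linear wave is of size at least a
constant times $A$ at some instant of every late period. It is non-zero in the
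region of each component, by Sec.~\ref{sec:sym} in case U and because it is a
polynomial in case E. For small $A_*$ it dominates the $O(A^{3/2})$ error.

By Eq.~(\ref{eq:small}), the seed may tend to zero like $h^{1/3}$ in case U and
like $(h+\Delta)^{1/3}$ in case E, while $A_*$ stays fixed. This is a nonlinear
instability in the usual sense. The periodic motion of the bulk can be reached
from a stationary state in a fixed time. One prescribes a smooth interpolation
for $b$, or for $b_z$, and reads off the required drive from Eq.~(\ref{eq:b}).
By Eq.~(\ref{eq:limit}), this changes ${\cal E}$ by at most a constant factor.
The same inequality shows that no disturbance at all, measured by
$\sqrt{Q_0}$, grows faster than $\bar\Gamma$.

\subsection{Symbiotic pair states}

A single Hill equation (\ref{eq:hill}) governs both components, and it involves
the scattering lengths only through $\nu$. Simultaneous emergence therefore
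does not require $a_1\approx a_2$. Equal periods do. For $d=1$, the function
$Z_j=(X_j^2-x^2)\sigma_j'$ obeys
\[
Z_j''+\frac{2\nu^2}{X_j^2-x^2}Z_j=0 ,
\]
and its zeros are the crests and troughs of the density wave. The local period
is thus $\ell_j=2\pi\nu^{-1}[(X_j^2-x^2)/2]^{1/2}$. By Sturm's comparison
theorem, twice the distance between a crest and the next trough lies between
the extreme values of $\ell_j$ on that interval. Since $q_1^0=q_2^0$ at the
interface, there
\begin{equation}
\ell_1/\ell_2=(a_1/a_2)^{1/4}.
\end{equation}
For the values $a_1=100.4\,a_0$ and $a_2=98.98\,a_0$ of Ref.~\cite{BN}, this
ratio is $1.004$.

For $d=2,3$ and $l\ge1$, the modes deform the interface and in general make the
components slip along it. They include star-shaped patterns like those of
Refs.~\cite{Maity,Huang}, although the restoring force here is buoyancy rather
than surface tension. The proof does not exclude short Kelvin-Helmholtz waves
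on the interface. It shows that all such disturbances together hold an energy
of at most $O(A^3)$, compared with $A^2$ in the Faraday wave.

\subsection{Segregated states}

In case E both components undergo the same displacement, whatever their
arrangement. The wave is orthogonal to all quadratic polynomials, so it changes
the center and the widths of the cloud only by $O(A^{3/2})$. Its integral over
$\rho$ is $1-\zeta^2$ times a polynomial of degree $k$, and it is orthogonal to
all lower powers of $\zeta$. The wave in the longitudinal density is therefore
proportional to $Z=(1-\zeta^2)C_k^{(3/2)}(\zeta)$, where $C_k^{(3/2)}$ is a
Gegenbauer polynomial. From $(1-\zeta^2)Z''+(k+1)(k+2)Z=0$, its local period is
\begin{equation}
\ell(z)=2\pi\sqrt{\frac{R_z^2-z^2}{(k+1)(k+2)}}
\end{equation}
for symbiotic and segregated states alike.

The $^{87}$Rb cloud of Ref.~\cite{BN} has $3.75\times10^5$ atoms in a trap of
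frequencies 160 and 7~Hz. This gives $R_z\approx84\,\mu$m and $h\approx0.05$.
For $k=35$ we have $S=0.64$, and Eq.~(\ref{eq:nu}) places the resonant drive
between 247 and 256~Hz, which brackets the 250~Hz used there. The local period
falls from $14.5\,\mu$m at the center to $11.6\,\mu$m at $z=0.6R_z$. The
Fourier periods reported in Ref.~\cite{BN} lie in this range for both
configurations: 12.5 and $13.0\,\mu$m for the symbiotic state, and 11.6 and
$13.0\,\mu$m for the segregated one. The variational estimates were 12.0 and
$16.8\,\mu$m. For $\epsilon=0.1$, Eq.~(\ref{eq:g3}) gives
$\gamma_0\approx46$--$50\,{\rm s}^{-1}$, or about seven $e$-foldings in the
reported onset time of 150~ms. This comparison is only a consistency check. We
have not evaluated the constants in the theorem, and we do not claim that its
smallness conditions hold for these parameters.

\subsection{Resonant modulation}

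Equation~(\ref{eq:limit}) needs neither periodic scale factors nor a small
response, so it also applies at $\omega=2\Omega_{\rho0}$. Let $G=1$, and let
the trap frequencies be modulated with relative amplitude $\epsilon\le1/2$ at
any fixed $\omega$. By Eq.~(\ref{eq:b}), the quantity
\[
{\cal H}=p+\sum_\alpha
\frac{\dot b_\alpha^2+\Omega_\alpha^2b_\alpha^2}{2\eta_\alpha^2}
\]
obeys $\dot{\cal H}\le C\epsilon{\cal H}$. It bounds each $b_\alpha$ from above
and their product from below, so $|\ln b_\alpha|\le C(1+\epsilon t)$.

Next, $\beta=\dot b_\alpha/b_\alpha$ satisfies
$\dot\beta\ge-\beta^2-\Omega_{\max}^2$. In a time window of length
$\pi/4\Omega_{\max}$, once $\beta$ has been non-negative it cannot fall below
$-\Omega_{\max}$. Before that moment $\ln b_\alpha$ is monotonic. So the
integral of $|\beta|$ over the window is at most $C(1+\epsilon t)$. Summing
over windows and using Eq.~(\ref{eq:limit}), we find
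\begin{equation}
\kappa\int n_1n_2\le Q_0(0)\exp[C(1+t)(1+\epsilon t)].
\end{equation}
A mixed state has an overlap of order one in the scaled variables. At fixed
$\kappa$ and $\epsilon$, mixing therefore takes a time at least of order
$\sqrt{\ln[1/Q_0(0)]}$, which diverges in the limits (\ref{eq:small}). The
self-similar collective mode, however violent, does not itself mix the
components. In the TF limit, a transition like that seen in Ref.~\cite{BN}
requires the amplification of disturbances that are initially small.

\section{Conclusions}
\label{sec:con}

We have proved that trapped non-miscible condensates in the TF limit have a
nonlinear Faraday instability. The waves grow in both components at one rate
and reach a finite amplitude, while the bulk follows the scaling solution and
the components remain separated. The proof uses no ansatz for the solution of
the GPEs, and it tolerates a vortex sheet at the interface. It also shows that
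the near equality of the two periods is a special property of mixtures with
$a_1\approx a_2$, and that resonant mixing takes longer and longer as the cloud
grows.

Three questions remain open. Our seed must exceed a power of $h$, so growth from
quantum noise is not covered. The estimate stops at the amplitude $A_*$ and says
nothing about saturation. Finally, for a three-dimensional elongated cloud with
strongly unequal scattering lengths and purely radial modulation, the estimate
of Sec.~\ref{sec:nl} applies, but we have not constructed the smooth Floquet
solution that it requires.

\end{document}
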